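\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\IR{\mathbb{R}}
\def\eps{\varepsilon}
\def\Ga{\Gamma}
\def\cH{\mathcal{H}}
\def\cC{\mathcal{C}}
\def\Kinv{\mathcal{K}_{\mathrm{inv}}}
\def\Kfiid{\mathcal{K}_{\mathrm{fiid}}}
\def\TV{d_{\mathrm{TV}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A complete set of entropy inequalities for factors of IID}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Backhausz, Gerencs\'er and Harangi derived entropy inequalities for factor of IID processes on the $d$-regular tree from an edge-vertex inequality over finite base graphs, and asked for a description of all linear inequalities that such processes satisfy. We show that their method is complete. Up to an arbitrarily small multiple of the vertex entropy, every valid inequality is a finite nonnegative combination of members of one explicit family, plus an inequality that holds for every invariant process.

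We also identify the invariant processes that satisfy all these inequalities: they are the ones that can be approximated by factors of IID with a periodic rule. The main tool is a form of spatial coupling that applies to arbitrary invariant processes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Linear entropy inequalities on $T_d$}

Fix $d\ge3$ and let $T_d$ be the $d$-regular tree. We consider processes $X=(X_v)_{v\in V(T_d)}$ with a finite state space $M$. A process is \emph{invariant} if its law is preserved by $\Aut(T_d)$. For $\Ga\le\Aut(T_d)$, it is a \emph{$\Ga$-factor of IID} if it is the image of independent uniform $[0,1]$ vertex labels under a measurable map commuting with $\Ga$. When no group is named, $\Ga=\Aut(T_d)$. Factors of IID describe what randomized local algorithms can produce on regular graphs of large girth.

For a finite vertex set $A$ let $H(A)$ be the Shannon entropy of $X_A=(X_v)_{v\in A}$, and write $H(\bullet)$ when $A$ is one vertex. Logarithms are natural. A \emph{linear entropy inequality} has the form $\sum_i c_iH(A_i)\ge0$ with finitely many terms. The basic example valid for factors of IID is the edge-vertex inequality
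\begin{equation}\label{eq:ev}
\frac d2\,H(\{u,v\})\ge(d-1)H(\bullet)\qquad\text{for an edge }uv.
\end{equation}
It has its origin in work of Bollob\'as \cite{bollobas} and Bowen \cite{bowen-f,bowen-erg}; see \cite{BS18} for this form. Together with its relatives it underlies the results of \cite{RV} on independent sets and of \cite{BS19} on eigenvectors of random regular graphs. More recent applications include \cite{CMP,CV}.

Backhausz, Gerencs\'er and Harangi \cite{BGH} gave a procedure that produces infinitely many further inequalities. Others were found in \cite{GH} and, by a different method, in \cite{CHV}. All of these results are necessary conditions. The ultimate goal set in \cite{BGH} was to describe the whole class of linear entropy inequalities valid for factors of IID. This calls for a converse, that is, a way to construct factors of IID with prescribed entropies. We prove such a converse.

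Some inequalities hold for every invariant process and say nothing specific about factors. We call them \emph{unconditional}. They include Shannon's inequalities and non-Shannon information inequalities such as that of \cite{ZY}. Our description is relative to this class: we determine what the factor of IID property adds to it.

\subsection{A complete family}

A \emph{base graph} is a finite connected simple $d$-regular graph $G$ together with a covering map $\varphi\colon T_d\to G$. Let $\Ga_\varphi$ be the group of automorphisms $\gamma$ with $\varphi\circ\gamma=\varphi$. We write $\hat v$ and $\hat e$ for lifts of a vertex $v$ and an edge $e$ of $G$. By \cite[Corollary 2]{BGH}, every $\Ga_\varphi$-factor of IID satisfies
\begin{equation}\label{eq:BGH}
\sum_{e\in E(G)}H(\hat e)\ge(d-1)\sum_{v\in V(G)}H(\{\hat v\}).
\end{equation}

Let $B_n(A)$ be the set of vertices within distance $n$ of $A$, where $A$ is a vertex, an edge or a vertex set. Let $D\subset V(T_d)$ be the preimage of a subset of $V(G)$. If $X$ is a factor of IID, then $(X_{D\cap B_n(v)})_v$ is a $\Ga_\varphi$-factor of IID, so \eqref{eq:BGH} gives
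\begin{equation}\label{eq:thin}
\sum_{e\in E(G)}H\big(D\cap B_n(\hat e)\big)\ge(d-1)\sum_{v\in V(G)}H\big(D\cap B_n(\hat v)\big).
\end{equation}
We call these the \emph{thinned edge-vertex inequalities}. They are the special case of the procedure of \cite{BGH} that uses all non-backtracking walks of length at most $n$ ending in a given set.

The \emph{entropy function} of $X$ is $h_X\colon A\mapsto H(A)$. Let $\Kinv$ and $\Kfiid$ be the closed convex cones generated by the entropy functions of invariant processes and of factors of IID, respectively. The state space is allowed to vary, and the topology is that of pointwise convergence.

\begin{introthm}\label{thm:cone}
An element of $\Kinv$ belongs to $\Kfiid$ if and only if it satisfies all the thinned edge-vertex inequalities.
\end{introthm}

The dual statement is the description of the valid inequalities.

\begin{introcor}\label{cor:dual}
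Let $\Lambda=\sum_ic_iH(A_i)$. The inequality $\Lambda\ge0$ holds for all factors of IID on $T_d$ if and only if for every $\eps>0$ there are thinned edge-vertex inequalities $\Psi_1\ge0,\dots,\Psi_m\ge0$ and numbers $\alpha_j\ge0$ such that
\[
\Lambda+\eps H(\bullet)-\sum_{j=1}^m\alpha_j\Psi_j\ \ge\ 0
\]
is unconditional.
\end{introcor}

\subsection{Processes that satisfy every inequality}

For a single process the inequalities have an algorithmic meaning. They hold exactly when the process can be approximately generated by a local rule that may also see a covering map to a suitable finite graph.

\begin{introthm}\label{thm:process}
For an invariant process $X$ the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ satisfies all the thinned edge-vertex inequalities.
\item $X$ satisfies every linear entropy inequality that is valid for factors of IID.
\item For every $R$ and $\eps>0$ there are a base graph $(G,\varphi)$ and a $\Ga_\varphi$-factor of IID $Y$ such that
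\[
\frac1{|V(G)|}\sum_{v\in V(G)}\TV\big(\Law(Y_{B_R(\hat v)}),\Law(X_{B_R(\hat v)})\big)\le\eps .
\]
\end{enumerate}
\end{introthm}

In (iii) the laws are compared separately at each vertex of $G$. If they were averaged before being compared, every invariant process would qualify, because a coloring could be stored in $G$ itself.

We give two consequences for the strength of the entropy method. In \cite[Section 4.3]{BGH} the method is compared with the correlation bound of \cite{BSV}, which performs better than \eqref{eq:ev} on the Ising model. With all the inequalities available, the correlation bound is subsumed.

\begin{introthm}\label{thm:corr}
If an invariant process $X$ satisfies the thinned edge-vertex inequalities, then for every $g\colon M\to\IR$ and vertices $u,v$ at distance $k$,
\[
|\mathrm{Cov}(g(X_u),g(X_v))|\le\Big(k+1-\frac{2k}d\Big)(d-1)^{-k/2}\,\mathrm{Var}(g(X_u)).
\]
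The free Ising model with edge correlation $\theta$ satisfies the thinned edge-vertex inequalities if and only if $|\theta|\le(d-1)^{-1/2}$.
\end{introthm}

On the other hand, linear entropy inequalities do not characterize the weak limits of factors of IID.

\begin{introthm}\label{thm:color}
Let $q\ge3$ and $3\le d\le2(q-1)\log(q-1)$. The uniform proper $q$-coloring of $T_d$ satisfies the conditions of Theorem \ref{thm:process}. If $d=\lfloor2(q-1)\log(q-1)\rfloor$ and $q$ is large, it is not a weak limit of factors of IID.
\end{introthm}

\subsection*{Outline of the paper}
Section \ref{sec:prelim} sets up notation and shows how to pass between random environments, base graphs and $\Aut(T_d)$-factors. In Section \ref{sec:ineq} we deduce from \eqref{eq:thin} that, for a suitable random order of the tree, distant parts of neighboring clusters are nearly independent. Section \ref{sec:appl} derives Corollary \ref{cor:dual} and Theorems \ref{thm:corr} and \ref{thm:color} from the main results. Theorems \ref{thm:cone} and \ref{thm:process} are proved in Section \ref{sec:proof}.

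\section{Preliminaries}\label{sec:prelim}

We fix a root $o$ with neighbors $u_1,\dots,u_d$. For an edge $uv$, let $T_{u\to v}$ be the set of vertices closer to $u$ than to $v$, and put $R^n_{u\to v}=T_{u\to v}\cap B_n(u)$.

\subsection{Entropy functions}

An \emph{invariant polymatroid} is a monotone, submodular, $\Aut(T_d)$-invariant function $h$ on finite vertex sets with $h(\emptyset)=0$. Every element of $\Kinv$ is one. Entropy functions add under independent products, so each of our cones is the closure of the set of positive multiples of the corresponding entropy functions. We write
\[
h(o\mid A)=h(\{o\}\cup A)-h(A),\qquad C(A_1,\dots,A_m)=\sum_ih(A_i)-h\Big(\bigcup_iA_i\Big),
\]
and $I(A;A')=C(A,A')$. By submodularity, $h(o\mid A)$ is decreasing in $A$ and $C$ is increasing in each argument. We extend these quantities to infinite sets by monotone limits over finite subsets. The following identities remain valid for infinite sets:
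\begin{align}
C(A_1,\dots,A_m)&=I(A_1;A_2\cup\dots\cup A_m)+C(A_2,\dots,A_m),\label{eq:chain}\\
C(\{o\},A_1,\dots,A_m)&=h(\bullet)-h\big(o\mid\textstyle\bigcup_iA_i\big)+C(A_1,\dots,A_m).\label{eq:chain2}
\end{align}

For an edge $e$ at $o$ put
\[
F_n(h)=\tfrac d2h(B_n(e))-(d-1)h(B_n(o)),\qquad F_n^*(h)=h(B_{n+1}(o))-\tfrac d2h(B_n(e)).
\]
Submodularity gives
\begin{equation}\label{eq:submod}
\begin{aligned}
h(B_{n+1}(o))&\le h(B_n(o))+d\,[h(B_n(e))-h(B_n(o))],\\
h(B_{n+1}(e))&\le2h(B_{n+1}(o))-h(B_n(e)).
\end{aligned}
\end{equation}
Hence $F_{n+1}\le F_n^*\le F_n$, as in \cite{bowen-f} and \cite[Section 4.2]{BGH}. Expanding the definitions, we also have
\begin{equation}\label{eq:bethe}
F_n^*(h)=h\big(o\mid\textstyle\bigcup_iR^n_{u_i\to o}\big)-C(R^n_{u_1\to o},\dots,R^n_{u_d\to o})+\tfrac d2I(R^n_{o\to u_1};R^n_{u_1\to o}).
\end{equation}

\subsection{Markov approximations}\label{sec:markov}

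Let $k\ge1$ and $e=uv$. Let $\nu$ be a law on $M^{B_k(e)}$ that is invariant under the automorphisms of $B_k(e)$, and whose marginal on $B_k(v)$ is invariant under the automorphisms of $B_k(v)$. There is a unique tree-indexed Markov chain $\xi$, with $\xi_w\in M^{B_k(w)}$, whose joint law across each edge is given by $\nu$. Neighboring states agree where they overlap, so $\xi_w=X_{B_k(w)}$ for an invariant process $X$. We call such a process \emph{$k$-Markov}, and $\xi$ its \emph{associated chain}. In particular, every invariant process has the same law on $B_k(e)$ as a unique $k$-Markov process (compare \cite{bowen-markov}).

\begin{lemma}\label{lem:screen}
Let $X$ be $k$-Markov and $h=h_X$. Then $F^*_{2k}(h)=F_k(h)$. The three terms on the right of \eqref{eq:bethe}, with $n=2k$, do not change if each $R^{2k}_{u\to v}$ is replaced by a larger subset of $T_{u\to v}$. Consequently they are bounded uniformly over all subsets of these half-trees.
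\end{lemma}

\begin{proof}
Given $\xi_w$, the branches at $w$ are independent. So both inequalities in \eqref{eq:submod} are equalities for $n\ge k$, which proves the first claim.

Let $\Sigma$ be the set of vertices of $T_{u\to v}$ at distance $k$ from $u$, and let $R=R^{2k}_{u\to v}$. Then $\xi_\Sigma$ is a function of $X_R$. Given $\xi_\Sigma$, the Markov property makes $X_{T_{u\to v}\setminus R}$ independent of $(X_R,X_{T_{v\to u}})$. Thus $I(A;A')=I(R;A')$ whenever $R\subset A\subset T_{u\to v}$ and $A'\subset T_{v\to u}$. Apply this to one half-tree at a time, using \eqref{eq:chain} and \eqref{eq:chain2}. The bound follows by monotonicity.
\end{proof}

\subsection{Environments and base graphs}

An \emph{environment} is an $\Aut(T_d)$-invariant random labeling $\tau$ of the vertices and directed edges with finitely many labels. A \emph{uniform covering} $\psi\colon T_d\to G$ sends $o$ to a uniform vertex and is extended outwards by independent uniform choices. Its law is $\Aut(T_d)$-invariant. Pulling back a labeling of $G$ by $\psi$ gives a \emph{periodic} environment.

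\begin{lemma}\label{lem:sofic}
Every environment is a weak limit of finite mixtures of periodic environments.
\end{lemma}

\begin{proof}
Every invariant labeling of $T_d$ is a local limit of finite labeled graphs; this is due to Bowen \cite[Theorem 3.4]{bowen-per}, see also \cite[Section 5]{BLS}. Delete loops, multiple edges and all edges at vertices of degree above $d$. Take $2d$ disjoint copies of the result, and join the copies of each vertex of degree $d-j$ by a $j$-regular graph. This affects a vanishing fraction of the balls of any fixed radius. The components are the required base graphs.
\end{proof}

Let $Y$ be a $\Ga_\varphi$-factor of IID. Every covering $\psi\colon T_d\to G$ equals $\varphi\circ\gamma$ for an automorphism $\gamma$, unique up to $\Ga_\varphi$. Transporting the factor map by $\gamma$ defines a $\Ga_\psi$-factor of IID $Y^\psi$. The law of $Y^\psi$ on a subtree depends only on the restriction of $\psi$ to that subtree.

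\begin{lemma}\label{lem:transfer}
Let $X'$ be a finite-valued equivariant function of an environment $\tau$ and independent IID labels, and let $R\ge0$. The distribution of the random measure $\Law(X'_{B_R(o)}\mid\tau)$ is a weak limit of finite mixtures of distributions of random measures $\Law(Y^\psi_{B_R(o)})$, where $Y$ is a $\Ga_\varphi$-factor of IID and $\psi$ is a uniform covering of its base graph.
\end{lemma}

\begin{proof}
Replace $X'_v$ by its most likely value given all labels in $B_r(v)$, with ties broken by a fixed order of $M$. This is an equivariant rule of radius $r$. By martingale convergence it differs from $X'_v$ with probability tending to $0$ as $r\to\infty$. So we may assume that $X'$ is given by such a rule, extended by a constant to label patterns of probability zero. The conditional law is then a function of $\tau$ on $B_{R+r}(o)$. Apply the same rule to the periodic environments given by Lemma \ref{lem:sofic}.
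\end{proof}

\subsection{From base graphs to $\Aut(T_d)$-factors}

A factor of IID cannot single out one covering map, but it can run many of them side by side.

\begin{lemma}\label{lem:sheets}
If $Y$ is a $\Ga_\varphi$-factor of IID and $\psi$ is a uniform covering, then the function $A\mapsto\E_\psi H(Y^\psi_A)$ belongs to $\Kfiid$. The same is true of $A\mapsto H(X'_A\mid\tau)$, for $X'$ as in Lemma \ref{lem:transfer}.
\end{lemma}

\begin{proof}
Fix $m\ge1$. For $v\in V(T_d)$ let $\mathcal S_v$ be the set of triples $(a,\chi,j)$, where $a\in V(G)$, $1\le j\le m$, and $\chi$ is a bijection from the neighbors of $v$ to those of $a$. It has $N=m\,d!\,|V(G)|$ elements. Use part of the IID labels to choose independent uniform orderings $\sigma_v$ of the neighbors of each $v$. The ordering $\sigma_v$ identifies $\mathcal S_v$ with $\{1,\dots,N\}$.

For each edge $uv$ of $T_d$ and each directed edge $(a,b)$ of $G$, consider the triples $(a,\chi,j)\in\mathcal S_u$ with $\chi(v)=b$ and the triples $(b,\chi,j)\in\mathcal S_v$ with $\chi(u)=a$. There are equally many of each, and we match them in increasing order. These matchings turn $\bigsqcup_v\mathcal S_v$ into $N$ disjoint copies of $T_d$, which we call \emph{sheets}. The first coordinate defines a covering $\psi$ on each sheet. Run $Y^\psi$ on every sheet with independent labels, and let $W_v\in M^N$ list the outputs over $v$. Then $W$ is a factor of IID.

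Consider the sheet through a uniform element of $\mathcal S_o$. Its covering sends $o$ to a uniform vertex, and its law is invariant under the stabilizer of $o$. It is therefore a uniform covering, and $H(W_A\mid\sigma)=N\,\E_\psi H(Y^\psi_A)$. The conditional law of $W_A$ depends only on the orderings in the smallest subtree $\bar A$ containing $A$. Hence
\[
0\le H(W_A)-N\,\E_\psi H(Y^\psi_A)\le|\bar A|\log d!.
\]
Divide by $N$ and let $m\to\infty$. The second claim follows from Lemma \ref{lem:transfer}, since $\Kfiid$ is closed and convex.
\end{proof}

\subsection{Connections to coding theory and dynamical systems}

The base graphs that we construct are arranged along a long circle, and their edges typically join nearby positions. In coding theory this is called \emph{spatial coupling}. It is known to lift the threshold of iterative decoding to the optimal one \cite{KRU11}, and the standard proofs translate a fixed point and compare the values of a potential \cite{KRU15,KYMP,YJNP}. Lemma \ref{lem:conserve} below is an exact version of that argument for arbitrary invariant polymatroids.

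For entropy functions, $\lim_nF_n$ is the tree version of Bowen's $f$-invariant \cite{bowen-f}. The entropy of a vertex given its past in an IID random order appears in \cite{AP,seward}, and \cite{CHV} combines telescoping in a random order with mass transport. We use the same kind of telescoping, but our main order comes from a tree-indexed random walk. The last step of the proof also uses type classes in the manner of \cite{CY}, and the soft covering argument of \cite{HV,wyner}.

\section{Consequences of the thinned inequalities}\label{sec:ineq}

\subsection*{The cluster inequality}

Let $(t_v)$ be distinct real labels. Let $K_i$ be the component of $u_i$ in $\{x:t_x<t_o\}$, or $\emptyset$ if $t_{u_i}>t_o$. These are the clusters that merge at $o$ when vertices are added in increasing order.

\begin{lemma}\label{lem:cluster}
Let $h$ be an invariant polymatroid satisfying \eqref{eq:thin} for all choices of $G$, $D$ and $n$. For any jointly invariant random labeling $t$ as above and random vertex set $D$,
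\[
\E\,C(\{o\}\cap D,\ D\cap K_1,\dots,D\cap K_d)\le\Prob(o\in D)\,h(\bullet).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sofic}, for every $n$,
\begin{equation}\label{eq:thinrandom}
\tfrac d2\E h(D\cap B_n(e))-(d-1)\E h(D\cap B_n(o))\ge0.
\end{equation}
For a finite subtree $A\ni o$ put
\[
\delta_o(A)=h(\{o\}\cap D)-C(\{o\}\cap D,\ A\cap D\cap K_1,\dots,A\cap D\cap K_d),
\]
and define $\delta_x(A)$ in the same way for $x\in A$. This is decreasing in $A$. Add the vertices of $A$ in increasing order and follow the sum of $h(D\cap K)$ over the current components $K$. Adding $x$ changes this sum by $\delta_x(A)$, so $h(D\cap A)=\sum_{x\in A}\delta_x(A)$.

By the mass-transport principle, the left side of \eqref{eq:thinrandom} equals
\[
\E\sum_{v\in B_n(o)}\Big[\sum_{w}\delta_o(B_n(vw))-(d-1)\delta_o(B_n(v))\Big],
\]
where $w$ runs over the neighbors of $v$ that are farther from $o$ than $v$ is. There are $d-1$ of them if $v\ne o$, and $d$ if $v=o$. Since $\delta_o(B_n(vw))\le\delta_o(B_n(v))$, the sum is at most $\delta_o(B_n(o))$. So $\E\delta_o(B_n(o))\ge0$, and we let $n\to\infty$.
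\end{proof}

\subsection*{A conservation law}

Give the vertices \emph{heights} $z_v\in\IR$ whose increments across the edges are independent with density $\kappa(s)=\frac12e^{-|s|}$. We write $\E_z$ for expectation given $z_o=z$, and $\E_{z,y}$ for expectation given $z_o=z$ and $z_{u_1}=y$. The order defined by the heights is invariant. If $z_o$ is uniform on an interval of length $L$, then the increments and the values $z_v\bmod L$ are jointly invariant. Define
\[
p_k(h)=\E\,h\big(o\mid\{x\in B_k(o):z_x<z_o\}\big),\qquad p(h)=\lim_kp_k(h).
\]
The sequence $p_k(h)$ is decreasing.

Fix an invariant polymatroid $h$, a number $0<\beta\le1$, and levels $-\infty\le a_0<a<b<c$. Declare each vertex \emph{open} independently with probability $\beta$, and let
\[
U=\{v\text{ open}:a_0\le z_v\le c\},\qquad D=\{v\in U:z_v\le b\}.
\]
A \emph{message system} is a family of sets $S_{u\to v}\subset T_{u\to v}$. Each is an equivariant measurable function of the heights and the open vertices in $T_{u\to v}$, and is empty when $u\notin U$. The \emph{update} of the system is
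\[
S^+_{v\to u}=(\{v\}\cap D)\cup\bigcup_{x\sim v,\ x\ne u}S_{x\to v}\quad\text{if }v\in U,\qquad S^+_{v\to u}=\emptyset\quad\text{otherwise}.
\]
Writing $S_i=S_{u_i\to o}$, put
\begin{align*}
\cH(z)&=\E_z\,h\big(o\mid\textstyle\bigcup_iS_i\big),&J(z,y)&=\E_{z,y}\,I(S_{o\to u_1};S_1),\\
\cC(z)&=\E_z\,C(S_1,\dots,S_d),&J^+(z,y)&=\E_{z,y}\,I(S^+_{o\to u_1};S_1).
\end{align*}

\begin{lemma}\label{lem:conserve}
Suppose that $J$ is bounded, and that so is the conditional expectation of $C(\{o\},S_1,\dots,S_d)$ given $z_{u_1},\dots,z_{u_d}$. Then
\begin{equation}\label{eq:conserve}
\beta[\cH(b)-\cC(c)]=\beta[\cH(a)-\cC(a)]+d\iint_{y<a<z}\kappa(z-y)J(z,y)\,dy\,dz+\mathcal E,
\end{equation}
where $|\mathcal E|\le d\int_a^c\int_\IR\kappa(z-y)\,|J^+(z,y)-J(z,y)|\,dy\,dz$.
\end{lemma}

Note that $\iint_{y<a<z}\kappa(z-y)\,dy\,dz=\frac12$. So the main term on the right of \eqref{eq:conserve} has the same shape as \eqref{eq:bethe}.

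\begin{proof}
Let $W(z)=\E_z[1_{o\in U}\,C(\{o\}\cap D,S_1,\dots,S_d)]$. By \eqref{eq:chain2},
\[
W=\beta[h(\bullet)-\cH+\cC]\ \text{ on }(a,b),\qquad W=\beta\cC\ \text{ on }(b,c).
\]
On either interval, $W(z)$ is the integral of a fixed bounded function of $(y_1,\dots,y_d)$ against $\prod_i\kappa(y_i-z)$. Since $\partial_z\kappa(y-z)=\sgn(y-z)\kappa(y-z)$,
\[
W'(z)=d\,\E_z\big[\sgn(z_{u_1}-z)\,1_{o\in U}\,C(\{o\}\cap D,S_1,\dots,S_d)\big].
\]
By \eqref{eq:chain}, the quantity multiplying the sign is $I(S^+_{o\to u_1};S_1)$ plus a term that does not involve $T_{u_1\to o}$. That term is independent of the sign, which has mean zero. Therefore
\[
W'(z)=d\int_\IR\sgn(y-z)\,\kappa(y-z)\,J^+(z,y)\,dy.
\]

Integrate over $(a,b)\cup(b,c)$. The functions $\cH$ and $\cC$ are continuous, so the left side gives $\beta[\cH(a)-\cC(a)]-\beta[\cH(b)-\cC(c)]$. On the right, replace $J^+$ by $J$ at the stated cost. The function $J$ is symmetric, and it vanishes if one of its arguments exceeds $c$. So the square $(a,c)^2$ contributes nothing, and what remains is $-d\iint_{y<a<z}\kappa(z-y)J(z,y)\,dy\,dz$.
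\end{proof}

\subsection*{Entropy given the past}

We apply the conservation law twice. The first application uses the thinned inequalities.

\begin{proposition}\label{prop:past}
If an invariant polymatroid $h$ satisfies the thinned edge-vertex inequalities, then $p(h)\le F_k(h)$ for every $k$. In particular, $\limsup_k\,[p_k(h)-F_k(h)]\le0$.
\end{proposition}

\begin{proof}
Fix $\beta<1$. Let $O_{u\to v}$ be the open cluster of $u$ in $T_{u\to v}$, which is empty if $u$ is not open, and let $O_i=O_{u_i\to o}$. Apply Lemma \ref{lem:cluster} with $D=V(T_d)$ and IID uniform labels $t$, and keep only the event $t_o\ge\beta$. By monotonicity,
\begin{equation}\label{eq:integrable}
\E\,C(\{o\},O_1,\dots,O_d)\le\frac{h(\bullet)}{1-\beta}.
\end{equation}

Let $\ell>0$ and take $a_0=-\ell$, $a=0$, $b=\ell$ and $c>\ell$. Let $S_{u\to v}$ be the intersection of $D$ with the component of $u$ in $U\cap T_{u\to v}$. Then $S^+=S$, so $\mathcal E=0$. Since $S_{u\to v}\subset O_{u\to v}$, the boundedness hypotheses follow from \eqref{eq:integrable}. When $z_o=b$, the sets $S_i$ lie below $o$, so $\cH(b)\ge p(h)$.

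Next we choose $c$. Let $g(c)$ denote $\cC(c)$ for the system with top level $c$. Let $L>2\ell$ and let $z_o$ be uniform on $[-\ell,L-\ell)$. Apply Lemma \ref{lem:cluster} to $t_v=(z_v+\ell)\bmod L$ and the set $D'=\{v:t_v\le2\ell\}$. If $z_o=c\in(\ell,L-\ell)$, then the sets $S_i$ of the system with top level $c$ are contained in $D'\cap K_i$. Hence
\[
\int_\ell^{L-\ell}g(c)\,dc\le2\ell\,h(\bullet).
\]
As $L$ is arbitrary, there is $c=c(\ell)>\ell$ with $\cC(c)\le1/\ell$.

Now let $\ell\to\infty$. For fixed heights, $S_{u\to v}$ is contained in $O_{u\to v}$ and eventually agrees with it on every ball. By \eqref{eq:integrable} and dominated convergence, \eqref{eq:conserve} gives
\begin{equation}\label{eq:Phi}
\beta\,p(h)\le\beta\,\E\big[h\big(o\mid\textstyle\bigcup_iO_i\big)-C(O_1,\dots,O_d)\big]+\frac d2\,\E\,I(O_{o\to u_1};O_1).
\end{equation}

Put $h_\beta(A)=\E\sum_Oh(A\cap O)$, where the sum is over all open clusters of $T_d$. This is an invariant polymatroid, and $h_\beta\to h$ pointwise as $\beta\to1$. Truncate each $O_{u\to v}$ in \eqref{eq:Phi} to $R^n_{u\to v}$. The first term on the right then becomes $h_\beta(B_{n+1}(o))-d\,h_\beta(R^n_{u_1\to o})$, and the second becomes $d\,h_\beta(R^n_{u_1\to o})-\frac d2h_\beta(B_n(e))$. Their sum is $F_n^*(h_\beta)$. Therefore
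\[
\beta\,p(h)\le\lim_nF_n^*(h_\beta)\le F_k(h_\beta).
\]
Let $\beta\to1$.
\end{proof}

\subsection*{Distant parts of the clusters}

The second application concerns Markov processes, which need not satisfy the thinned inequalities. This matters because those inequalities may be lost under Markov approximation, whereas $p_k$ and $F_k$ depend only on the law on $B_k(e)$.

Let $K_i$ be the clusters at $o$ for the height order. Let $K_i^n$ be the set of vertices of $K_i$ at distance at least $n$ from $u_i$.

\begin{proposition}\label{prop:tail}
If $X$ is $k$-Markov and $h=h_X$, then
\[
\lim_{n\to\infty}\E\,C\big(B_k(K_1^n),\dots,B_k(K_d^n)\big)\le p_k(h)-F_k(h).
\]
\end{proposition}

\begin{proof}
Take $\beta=1$, $a_0=-\infty$ and $a<b=0<c$. Let $K_{u\to v}$ be the component of $u$ in $U\cap T_{u\to v}$. For $n\ge k$ define the message system
\[
S^n_{u\to v}=(D\cap K_{u\to v})\cup B_k\big(\{x\in K_{u\to v}:\dist(u,x)\ge n\}\big).
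\]
Its update is $S^{n+1}$, and $S^{n+1}_{u\to v}\subset S^n_{u\to v}$. Mark the quantities belonging to $S^n$ with a subscript $n$. They are uniformly bounded by Lemma \ref{lem:screen}, and $\cH_n,\cC_n,J_n$ are monotone in $n$. Since $J_{n+1}\le J_n^+\le J_n$, we have $\mathcal E_n\to0$. So \eqref{eq:conserve} holds with no error term for the limits $\cH_\infty,\cC_\infty,J_\infty$.

Let $a\to-\infty$, keeping $z_o-a$ and $z_{u_1}-a$ fixed. With probability tending to $1$ we have $B_{2k+1}(o)\subset D$. On this event the messages on the edges at $o$ contain the corresponding sets $R^{2k}_{u\to v}$, for every $n$. By Lemma \ref{lem:screen} and \eqref{eq:bethe}, the right side of \eqref{eq:conserve} tends to $F^*_{2k}(h)=F_k(h)$. The left side does not depend on $a$, so
\[
\cC_\infty(c)=\cH_\infty(0)-F_k(h).
\]

If $z_o=c$, then $S_i^n\supset B_k(K_i^n)$. So the limit in the statement is at most $\cC_\infty(c)$. If $z_o=0$ and $B_k(o)\subset U$, then $\bigcup_iS_i^n$ contains every vertex of $B_k(o)$ below $o$. So $\limsup_{c\to\infty}\cH_\infty(0)\le p_k(h)$. Let $c\to\infty$.
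\end{proof}

\section{Linear combinations, comparisons, applications}\label{sec:appl}

In this section we assume Theorems \ref{thm:cone} and \ref{thm:process}. Their proofs do not use it.

\subsection{Linear combinations}

\begin{proof}[Proof of Corollary \ref{cor:dual}]
Sufficiency follows from \eqref{eq:thin} by letting $\eps\to0$. For necessity, let $\mathcal P=\{h\in\Kinv:h(\bullet)=1\}$. This set is convex, and it is compact because $0\le h(A)\le|A|$ on it. By Theorem \ref{thm:cone}, no element of $\mathcal P$ satisfies both $\Lambda+\eps\le0$ and all the thinned inequalities. By compactness, finitely many of them, $\Psi_1,\dots,\Psi_m$, suffice for this.

The image of $\mathcal P$ under $(-\Lambda-\eps,\Psi_1,\dots,\Psi_m)$ is thus a compact convex set disjoint from the nonnegative orthant. Strict separation gives $\alpha_0,\dots,\alpha_m\ge0$ with
\[
\alpha_0(\Lambda+\eps)>\sum_{j\ge1}\alpha_j\Psi_j\qquad\text{on }\mathcal P.
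\]
Evaluating at the normalized entropy function of an IID process shows that $\alpha_0>0$. Divide by $\alpha_0$ and use homogeneity.
\end{proof}

\subsection{The correlation bound}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
The stated bound holds for square-integrable real-valued factors of IID \cite{BSV}. Take $Y$ as in Theorem \ref{thm:process}(iii) and run it on the sheets from the proof of Lemma \ref{lem:sheets}. At each vertex $v$, sum $g(Y^\psi_v)-\E g(Y^\psi_v)$ over the $N$ sheets. The result is a real-valued factor of IID with covariance
\[
N\,\E_\psi\mathrm{Cov}\big(g(Y^\psi_u),g(Y^\psi_v)\big).
\]
Apply the bound to it, divide by $N$, and let $\eps\to0$ with $R\ge k$.

The Ising model has correlation $\theta^k$ at distance $k$, so $|\theta|\le(d-1)^{-1/2}$ is necessary. Its entropy function depends only on $|\theta|$. For $0\le\theta\le(d-1)^{-1/2}$ the model is a factor of IID by \cite{ising}, which gives the converse.
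\end{proof}

\subsection{Proper colorings}

\begin{proof}[Proof of Theorem \ref{thm:color}]
Fix $G$, $D$ and $n$, and write the corresponding inequality \eqref{eq:thin} for the coloring process $X$ as $\Psi\ge0$. We use the following count from \cite[Section 5]{BGH}. In a random $N$-fold lift of $G$, the expected number of colorings with prescribed feasible empirical laws $\mu_e,\mu_v$ over the edges and vertices of $G$ is
\begin{equation}\label{eq:count}
\exp\Big(N\Big[\sum_eH(\mu_e)-(d-1)\sum_vH(\mu_v)+o(1)\Big]\Big).
\end{equation}
The number of possible statistics is polynomial in $N$.

Let $q(q-1)$ divide $N$, and let $Z$ count the colorings for which every $\mu_e$ is uniform on pairs of distinct colors. Then $\E Z=e^{N\Phi+o(N)}$, where $\Phi=|V(G)|\,[\log q+\frac d2\log(1-\frac1q)]$. For a pair of such colorings, each $\mu_v$ is a law on $\{1,\dots,q\}^2$ with uniform marginals. For $e=uv$, the law $\mu_e$ is supported on a set of $\mu_u\otimes\mu_v$-measure $1-\frac2q+\langle\mu_u,\mu_v\rangle$. Hence
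\[
H(\mu_e)\le H(\mu_u)+H(\mu_v)+\log\big(1-\tfrac2q+\langle\mu_u,\mu_v\rangle\big).
\]
By the Cauchy--Schwarz inequality, the bracket in \eqref{eq:count} for pairs is at most
\[
\sum_v\Big[H(\mu_v)+\tfrac d2\log\big(1-\tfrac2q+\|\mu_v\|_2^2\big)\Big]+o(1).
\]
Achlioptas and Naor \cite[Theorem 7]{AN} show that for $d/2\le(q-1)\log(q-1)$ each summand is maximal at the uniform law. So $\E Z^2\le e^{2N\Phi+o(N)}$.

Let $Z'$ count those colorings counted by $Z$ whose empirical law on $B_n(\hat e)$ is within $\eps$ of the law of $X$, for every $e\in E(G)$. Choose a pair (lift, coloring counted by $Z$) uniformly. Given the coloring, the matchings of the lift are independent and uniform subject to their color counts. Exploring the neighborhoods of two random edges over $e$ therefore yields, asymptotically, two independent samples of $X$. By Chebyshev's inequality, $\E Z'=(1-o(1))\E Z$. Thus $\Prob(Z'>0)\ge(\E Z')^2/\E Z^2=e^{-o(N)}$.

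Given a coloring counted by $Z'$, recolor each vertex over $v$ with the pattern it sees on $D\cap B_n(\hat v)$. Applying \eqref{eq:count} to these new colorings gives $\Prob(Z'>0)\le\exp(N[\Psi+\eps'+o(1)])$, where $\eps'\to0$ as $\eps\to0$. Hence $\Psi\ge0$.

For $d=\lfloor2(q-1)\log(q-1)\rfloor$, a color class has density $1/q=(2+o(1))\frac{\log d}d$. Suppose that $X$ were a weak limit of factors of IID. Deleting the endpoints of monochromatic edges from a color class would give factor of IID independent sets of density arbitrarily close to $1/q$. But such sets have density at most $(1+o(1))\frac{\log d}d$ by \cite{RV}.
\end{proof}

\subsection{Scope of the results}

We do not describe the unconditional inequalities themselves. By Section \ref{sec:markov}, each of them is a statement about a single symmetric distribution on a finite ball. We do not know whether $\eps$ can be removed from Corollary \ref{cor:dual}. The question in \cite{BGH} about typical processes on random regular graphs is not treated here.

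\section{Proof of the main theorems}\label{sec:proof}

We build a Markov process by joining independent vertices one edge at a time. The proof has three ingredients.
\begin{enumerate}[a)]
\item Section \ref{sec:ineq} provides an order of the edges in which the distant parts of the two clusters being joined carry little mutual information.
\item If those parts are nearly independent in total variation, then the edge can be added by resampling near it. This suffices for Theorem \ref{thm:process}.
\item In Theorem \ref{thm:cone} the mutual information is small only in comparison with the entropy of a vertex. We remove it by twisting each edge with a hidden permutation of comparably small entropy.
\end{enumerate}

\subsection*{a) Ranking the edges}

An \emph{$n$-ranking} is an environment that gives each edge a rank $r_e\in\mathbb N\cup\{\infty\}$, such that $B_n(e)\cap B_n(e')=\emptyset$ for distinct edges of the same finite rank. For an edge $e=xy$ of finite rank, let $\partial_x^e$ be the set of vertices at distance $n$ from $x$ that are joined to $x$ by edges of rank less than $r_e$. Define $\partial_y^e$ in the same way.

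\begin{lemma}\label{lem:rank}
Let $X$ be $k$-Markov with associated chain $\xi$. Let $\delta>p_k(h_X)-F_k(h_X)$ and $\eps>0$. For some $n\ge2$ there is an $n$-ranking with
\[
\Prob(r_e=\infty)\le\eps\qquad\text{and}\qquad\E[\iota_e;\ r_e<\infty]\le\delta.
\]
Here $\iota_e$ is the mutual information of $\xi_{\partial_x^e}$ and $\xi_{\partial_y^e}$, computed with the ranking held fixed.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:tail}, choose $n\ge2$ with $\E\,C(B_k(K_1^{n-1}),\dots,B_k(K_d^{n-1}))\le\delta$. First order the edges by the height of the upper endpoint, breaking ties by the height of the lower one. Define $\partial_x^e$, $\partial_y^e$ and $\iota_e$ for this order as above.

Number the neighbors of $o$ by increasing height. If $u_j$ is below $o$ and $e=ou_j$, then $\partial_o^e\subset\bigcup_{i<j}K_i^{n-1}$ and $\partial_{u_j}^e\subset K_j^{n-1}$. By \eqref{eq:chain}, the sum of $\iota_e$ over the edges with upper endpoint $o$ has expectation at most $\delta$. Each edge has one upper endpoint, so $\frac d2\E\iota_e\le\delta$.

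To get finitely many ranks, take $z_o$ uniform on $[0,L)$ and put $s_v=\lfloor Q(z_v\bmod L)\rfloor$. Call $e$ \emph{good} if $s$ is injective on $B_{2n+1}(e)$ and orders this set in the same way as $z$. For $L$ and $Q$ large, this has probability at least $1-\eps$. Rank the good edges $xy$ by the lexicographic order of $(\max(s_x,s_y),\min(s_x,s_y))$, and give the other edges rank $\infty$. This is an $n$-ranking. For a good edge, the sets $\partial_x^e$ and $\partial_y^e$ are contained in those defined by the height order, so $\iota_e$ does not increase.
\end{proof}

\subsection*{b) Gluing clusters}

Let $\tau$ be an environment that includes an $n$-ranking. Suppose that the label of each edge $uv$ also specifies, equivariantly, a coupling of the laws of $\xi_u$ and $\xi_v$. Given $\tau$, let $\zeta$ be the Markov chain with these edge laws. For $e=xy$ of finite rank, let $\theta_e$ be the total variation distance between the law of $(\zeta_{\partial_x^e},\zeta_{\partial_y^e})$ and the product of its two marginals. Put $\theta_e=1$ if $r_e=\infty$.

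\begin{lemma}\label{lem:glue}
There is an equivariant function $\zeta'$ of $\tau$ and independent IID labels with the following properties, conditionally on $\tau$. Each $\zeta'_v$ has the law of $\zeta_v$, and for every finite subtree $B$,
\[
\TV\big(\Law(\zeta'_B),\Law(\zeta_B)\big)\le\sum_{e\in E(B)}\theta_e.
\]
\end{lemma}

\begin{proof}
Condition on $\tau$ throughout. Let $P_j$ be the law of the chain obtained from $\zeta$ by using the product coupling on every edge of rank above $j$. At stage $j$ each vertex $v$ will hold a configuration $\eta^v$ \emph{on the whole tree}, such that:
\begin{enumerate}[(1)]
\item $\eta^v$ has law $P_j$;
\item for each edge $uv$, we have $\eta^u=\eta^v$ if $r_{uv}>j$, and $\Prob(\eta^u\ne\eta^v)\le\theta_{uv}$ otherwise.
\end{enumerate}
At stage $0$ all vertices hold the same configuration, which has independent coordinates. After the last finite rank we put $\zeta'_v=\eta^v_v$. This gives the lemma. Indeed, if all edges of $B$ have finite rank and $v\in B$, then $\eta^v_B$ has the law of $\zeta_B$, and it equals $\zeta'_B$ unless the configurations differ across an edge of $B$. If some edge of $B$ has infinite rank, the bound is trivial.

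\emph{The structure of $P_j$.} Call the edges of rank $j$ \emph{new}, and call the components formed by edges of smaller rank \emph{clusters}. For a new edge $e=xy$, let $N_e$ consist of the vertices in the cluster of $x$ at distance less than $n$ from $x$, together with the corresponding vertices for $y$. The sets $N_e\cup\partial_x^e\cup\partial_y^e$ are pairwise disjoint. In the forest of edges of rank at most $j$, the outer boundary of $N_e$ is $\partial_x^e\cup\partial_y^e$.

For a cluster $K$ put $K^\circ=K\setminus\bigcup_eN_e$, and let $\nu_K$ be the law of $\zeta_{K^\circ}$. This is the marginal on $K^\circ$ under both $P_{j-1}$ and $P_j$. Let $\rho_e$ be the density of $(\zeta_{\partial_x^e},\zeta_{\partial_y^e})$ with respect to the product of its marginals.

Fix $v$, orient the new edges away from $v$, and list the clusters by distance from $v$. At most one new edge enters each cluster. By the Markov property, $P_j$ can be sampled as follows. Go through the list. If no new edge enters $K$, sample on $K^\circ$ from $\nu_K$. If $e=xy$ enters $K$ at $y$, and $s$ is the configuration already chosen on $\partial_x^e$, sample on $K^\circ$ from
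\begin{equation}\label{eq:tilt}
\rho_e(s,\omega_{\partial_y^e})\,\nu_K(d\omega).
\end{equation}
Finally, fill in the sets $N_e$ independently, each according to its conditional law given its boundary.

\emph{The update.} We carry out this sampling while reusing the old configuration $\eta^v$, whose clusters are independent. If no new edge enters $K$, keep the old configuration on $K^\circ$. Otherwise let $e$ and $s$ be as above, and let $t$ be the old configuration on $\partial_y^e$. It is independent of all choices made so far. Let $\Upsilon_e$ be a uniform variable attached to the undirected edge $e$.
\begin{itemize}
\item If $\Upsilon_e\le\rho_e(s,t)$, \emph{accept}: keep the old configuration on $K^\circ$.
\item Otherwise, resample $K^\circ$ from the law proportional to $(\rho_e(s,\omega_{\partial_y^e})-1)_+\,\nu_K(d\omega)$, using randomness attached to the directed edge $(x,y)$.
\end{itemize}
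Since $\min(\rho,1)+(\rho-1)_+=\rho$, the result has law \eqref{eq:tilt}. Fill in each $N_e$ using further randomness attached to the undirected edge $e$. This proves (1).

The same random variables are used for every $v$, so the update depends on $v$ only through the orientation of the new edges. If $uv$ is an edge that is not new, then $u$ and $v$ induce the same orientation, and equal configurations stay equal. If $uv$ is new, then $\eta^u=\eta^v$ before the update, and the two orientations differ only at $uv$. Each of $u$ and $v$ keeps the configuration on $K^\circ$ for its own cluster $K$. So they perform the same test at $uv$, on the same pair of independent boundary configurations. The test accepts with probability $1-\theta_{uv}$, and in that case the two updates coincide everywhere. This proves (2).

All the random variables can be extracted equivariantly from IID vertex labels. To turn a uniform variable attached to an edge into a configuration, enumerate the vertices by distance from that edge and break ties with auxiliary IID labels. Each coordinate of $\eta^v$ is reached after finitely many steps of the outward recursion, so the construction is measurable and equivariant.
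\end{proof}

\subsection*{c) Twisting the edges}

We first pass to processes with many symmetries.

\begin{lemma}\label{lem:types}
Let $h\in\Kinv$ with $h(\bullet)=1$, and let $k\ge1$ and $\eps>0$. There are $k$-Markov processes $X$, with $\lambda=H(X_o)$ arbitrarily large, such that:
\begin{enumerate}[(1)]
\item $|h_X(A)/\lambda-h(A)|\le\eps$ for all $A\subset B_k(e)$;
\item a finite group $\Pi$ acts on the state space, simultaneously at all vertices, preserving the law of $X$ and acting transitively on the support of $\xi_o=X_{B_k(o)}$.
\end{enumerate}
In particular, $X_o$ is uniform on $e^\lambda$ states.
\end{lemma}

\begin{proof}
Approximate $h$ by a multiple of the entropy function of an invariant process with some state space $M$, and let $\nu$ be the law of that process on $B_k(e)$. The symmetry conditions of Section \ref{sec:markov} define a rational polytope. After a small perturbation we may therefore assume that $\nu$ is rational.

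Let $N$ be a multiple of its denominators. Take the uniform law on the sequences in $(M^{B_k(e)})^N$ with empirical distribution $\nu$. Viewed as a law on $(M^N)^{B_k(e)}$, it satisfies the same symmetry conditions, so it defines a $k$-Markov process $X$ with state space $M^N$. For $A\subset B_k(e)$, the variable $X_A$ is uniform on the sequences with empirical distribution $\nu_A$. Its entropy is $NH(\nu_A)+O(\log N)$. Let $\Pi$ be the group of permutations of the $N$ coordinates, and let $N\to\infty$.
\end{proof}

Let $X$ be as in the lemma, with associated chain $\xi$, and let $m\ge2$. Extend an $n$-ranking to an environment $\tau$ by giving each edge $uv$ independent uniform elements $\pi_{uv,1},\dots,\pi_{uv,m}\in\Pi$, with $\pi_{vu,j}=\pi_{uv,j}^{-1}$. The \emph{twisted chain} $\zeta$ has on the edge $uv$ the coupling
\[
\frac1m\sum_{j=1}^m\Law(\xi_u,\pi_{uv,j}\,\xi_v).
\]
Since $\Pi$ preserves the law of $\xi$, this does not depend on the direction of the edge. Let $\tilde X_v=\zeta_v(v)$ be the central coordinate of $\zeta_v$.

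\begin{lemma}\label{lem:twist}
For every finite set $A$, with $\bar A$ the smallest subtree containing it,
\begin{equation}\label{eq:twistent}
0\le H(\tilde X_A\mid\tau)-H(X_A)\le|E(\bar A)|\log m.
\end{equation}
Given the ranking, every edge of finite rank satisfies
\begin{equation}\label{eq:soft}
\E\,\theta_e\le m^{-1/4}+\frac{2(\iota_e+1)}{\log m},
\end{equation}
where $\theta_e$ refers to the twisted chain and $\iota_e$ to $\xi$.
\end{lemma}

\begin{proof}
Choose independent uniform indices $j_e\in\{1,\dots,m\}$ and a vertex $x$. Put $g_x=1$, and put $g_v=\pi_{uv,j_{uv}}\,g_u$ along each edge $uv$ directed away from $x$. Then $(g_v\xi_v)_v$ is a realization of $\zeta$. Take $x\in A$. Given $\tau$ and the indices on $\bar A$, the variable $\tilde X_A$ is a bijective image of $X_A$. This proves \eqref{eq:twistent}.

Now let $e=xy$, and root the construction at $x$. Condition on all indices other than $j_e$. The conditional marginals of $\zeta_{\partial_x^e}$ and $\zeta_{\partial_y^e}$ depend on disjoint sets of indices. By convexity of total variation, it is thus enough to bound the conditional distance from the product law. Under the conditioning, $\zeta_{\partial_x^e}$ and $\zeta_{\partial_y^e}$ are fixed bijective images of $\xi_{\partial_x^e}$ and $\pi_{xy,j_e}\xi_{\partial_y^e}$, respectively.

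Let $P$ be the law of $(\xi_{\partial_x^e},\xi_{\partial_y^e})$, let $P_\otimes$ be the product of its marginals, and let $\rho=dP/dP_\otimes$. Put $\rho_j(s,t)=\rho(s,\pi_{xy,j}^{-1}t)$. We have shown that
\[
\theta_e\le\frac12\int\Big|\frac1m\sum_j\rho_j-1\Big|\,dP_\otimes.
\]
If $\pi\in\Pi$ is uniform, then by transitivity $\pi\xi_y$ is independent of $\xi$. By the Markov property and $\Pi$-invariance, $\pi\xi_{\partial_y^e}$ is then independent of $\xi_{\partial_x^e}$. So for each $(s,t)$ in the support of $P_\otimes$, the $\rho_j(s,t)$ are IID with mean $1$.

Split each $\rho_j$ according to whether $\rho_j\le\sqrt m$. The average of the truncated parts has variance at most $m^{-1/2}$ at every point. The remaining part of each $\rho_j$ has integral $P(\rho>\sqrt m)$. Therefore
\[
\E\,\theta_e\le m^{-1/4}+P(\rho>\sqrt m).
\]
Finally, $\int(\log\rho)_+\,dP\le\iota_e+1$, because $-u\log u\le1$. Markov's inequality gives \eqref{eq:soft}.
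\end{proof}

\subsection*{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{thm:process}]
The implication (ii)$\Rightarrow$(i) is the validity of \eqref{eq:thin} for factors of IID. If (iii) holds, then $h_X$ is a pointwise limit of functions $A\mapsto\E_\psi H(Y^\psi_A)$. These lie in $\Kfiid$ by Lemma \ref{lem:sheets}, so (ii) follows.

Assume (i), and fix $R$ and $0<\delta<1$. By Proposition \ref{prop:past} there is $k\ge\max(R,1)$ with $p_k(h_X)-F_k(h_X)<\delta$. The $k$-Markov approximation of $X$ has the same $p_k$, the same $F_k$ and the same law on $B_R(o)$. Let $\xi$ be its associated chain.

Take the ranking $\tau$ from Lemma \ref{lem:rank} with $\eps=\delta$, and apply Lemma \ref{lem:glue} with $\zeta=\xi$. By Pinsker's inequality $\theta_e\le\sqrt{\iota_e}$ for edges of finite rank, so $\E\theta_e\le2\sqrt\delta$. The process $X'_v=\zeta'_v(v)$ therefore satisfies
\[
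\E\,\TV\big(\Law(X'_{B_R(o)}\mid\tau),\Law(X_{B_R(o)})\big)\le2\sqrt\delta\,|B_R(o)|.
\]
By Lemma \ref{lem:transfer}, some finite mixture of $\Ga_\varphi$-factors satisfies the same bound with $3$ in place of $2$. Hence so does one member of the mixture. As $\delta$ is arbitrary, (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
The elements of $\Kfiid$ satisfy \eqref{eq:thin}. Conversely, suppose that $h\in\Kinv$ satisfies the thinned inequalities. We may assume that $h(\bullet)=1$, since $h(\bullet)=0$ forces $h=0$.

Fix $R$ and $0<\delta<1$. By Proposition \ref{prop:past}, choose $k\ge\max(R,1)$ with $p_k(h)-F_k(h)<\delta$. Both $p_k$ and $F_k$ are linear in the values on subsets of $B_k(e)$. So Lemma \ref{lem:types} gives a $k$-Markov process $X$, with $\lambda=H(X_o)$ as large as we wish, such that
\[
p_k(h_X)-F_k(h_X)<\delta\lambda\qquad\text{and}\qquad|h_X(A)/\lambda-h(A)|\le\delta\quad\text{for }A\subset B_R(o).
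\]
By Lemma \ref{lem:rank} there is a ranking with $\Prob(r_e=\infty)\le\delta$ and $\E[\iota_e;\,r_e<\infty]\le\delta\lambda$. Twist the edges with $m=\lceil\exp(\sqrt\delta\,\lambda)\rceil$. For $\lambda$ large, \eqref{eq:soft} gives $\E\theta_e\le4\sqrt\delta$.

Apply Lemma \ref{lem:glue} to the twisted chain and put $X'_v=\zeta'_v(v)$. Both $X'_A$ and $\tilde X_A$ take values in the same set of size $\exp(\lambda|A|)$. By Fano's inequality, two laws on this set at total variation distance $\theta$ have entropies differing by at most $\theta\lambda|A|+\log2$. Combining this with \eqref{eq:twistent}, we get for $A\subset B_R(o)$
\[
\big|H(X'_A\mid\tau)-H(X_A)\big|\le|B_R(o)|\log m+4\sqrt\delta\,|B_R(o)|^2\lambda+\log2.
\]
The function $A\mapsto H(X'_A\mid\tau)/\lambda$ belongs to $\Kfiid$ by Lemma \ref{lem:sheets}. For $\lambda$ large, it is within $O(\sqrt\delta)$ of $h$ on all subsets of $B_R(o)$, with a constant depending only on $d$ and $R$. Since $\delta$ and $R$ are arbitrary and $\Kfiid$ is closed, $h\in\Kfiid$.
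\end{proof}

\end{document}
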